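# Exact Dependence of Entanglement on Boundary Conditions in Anti-de Sitter Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate how the entanglement entropy of a ball at the center of global AdS$_{d+1}$ depends on the boundary condition of a free scalar field in its ground state. The result holds for every radius, every $d\ge3$, every mass inside the Breitenlohner-Freedman window and every non-negative mixing parameter. The difference from the Dirichlet entropy is UV finite. It is expressed through Fredholm determinants, whose kernel is fixed by the sixth Painlevé equation and is hypergeometric at the conformal mass. For Dirichlet and Neumann conditions the entropy of each angular-momentum sector follows directly from a Painlevé VI function. For the conformally coupled field in AdS$_4$ we obtain the area coefficient that was previously known only numerically, together with its first correction.

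## 1 Introduction

The ground-state entanglement entropy of a quantum field is dominated by a UV-divergent area term [1]. Information about long distances resides in the finite part, which is much harder to calculate. In anti-de Sitter (AdS) space this part can depend on a choice made infinitely far from the entangling surface, because a range of masses admits a family of boundary conditions [2].

Several related problems have been studied:

- For a scalar field and a ball at the center of AdS, the divergent terms [3] and the entropic renormalization-group charges [4] have been computed on the lattice.
- Analytical results on boundary conditions exist for minimal surfaces anchored on the AdS boundary [5], and for planar entangling surfaces in flat space [6].
- Painlevé V governs the entropy of an interval for massive fields in two flat dimensions [7]. Painlevé VI governs twist fields of fermions on the hyperbolic plane [8]. This gives the entropy of a Dirac field in AdS$_2$ [4] and the mutual information of two spheres for massless fermions [9].

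The closest work is that of Boutivas, Katsinis, Pastras, Smeyers and Tetradis [10]. They considered a conformally coupled scalar in AdS$_4$, with a parameter $A$ interpolating between Neumann ($A=0$) and Dirichlet ($A=\infty$) conditions. They found numerically that the divergent terms do not depend on $A$. For a small sphere of area $4\pi R^2$, in units of the AdS length, they found

$$\Delta S(A;R):=S_A(R)-S_\infty(R)\simeq c_AR^2 .\tag{1.1}$$

They derived $c_0=1/6$ from the $\ell=0$ sector, and left the form of $c_A$ undetermined.

The purpose of this work is to determine $\Delta S(A;R)$ exactly, without restricting the radius to be small, the mass to be conformal, or the spacetime to be four-dimensional. The general result is given by (3.5)–(3.9). One consequence for the setting of [10] is

$$c_A=\frac23\int_0^\infty\frac{\omega\,d\omega}{\sinh\pi\omega}\;\frac{\omega}{\omega+2A\tanh\frac{\pi\omega}{2}} .\tag{1.2}$$

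We use the method of singular solutions at a branch point, due to Sato, Miwa and Jimbo [11] and applied to entanglement by Casini and Huerta [7]. In those works and in [8], the equations close because of isometries. The radial problem in AdS retains only time translations. The new step is to close the equations with a second-order symmetry instead.

In Section 2 we set up the problem and show that $\Delta S$ is finite. In Section 3 we describe the method and present the results, which are discussed in Section 4. The appendix derives the kernel and the Painlevé equation. All calculations are analytical.

## 2 General Setup

### 2.1 Basic framework

We set the AdS length to one and use the Euclidean metric

$$ds^2=\frac{d\tau^2+dw^2+\sin^2w\,d\Omega_{d-1}^2}{\cos^2w},\qquad 0\le w<\frac\pi2 .$$

The ball is $w<w_R$, and $R=\tan w_R$. We expand $\tan^{(d-1)/2}\!w\;\phi$ in spherical harmonics. For a field of mass $\mu$, each component $\varphi$ is governed by

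$$L=-\partial_\tau^2+\Omega^2,\qquad \Omega^2=-\partial_w^2+V,\qquad V=\frac{\nu^2-\frac14}{\sin^2w}+\frac{\kappa^2-\frac14}{\cos^2w},\tag{2.1}$$

where $\nu=\ell+\frac d2-1$ and $\kappa=\sqrt{\mu^2+d^2/4}$. We denote the degeneracy by $n_\ell$; for $d=3$ it is $2\ell+1$.

Regularity at the origin requires $\varphi\sim w^{\nu+1/2}$. For $0<\kappa<1$ and $z=\frac\pi2-w\to0$ we impose

$$\varphi\propto z^{\frac12-\kappa}+\frac{|\Gamma(-\kappa)|}{\Gamma(\kappa)}\,A\,z^{\frac12+\kappa},\qquad 0\le A\le\infty .\tag{2.2}$$

At the conformal mass, $\kappa=\frac12$, this is the condition $\partial_w\varphi=-2A\varphi$ of [10]. The Dirichlet frequencies are $2n+1+\nu+\kappa$, and the Neumann ones follow from $\kappa\to-\kappa$. Since $\Omega^2$ increases with $A$, we always have $\Omega\ge1+\nu-\kappa>0$.

Let $u_\omega$ and $v_\omega$ solve $(\Omega^2+\omega^2)f=0$. We normalize $u_\omega\simeq w^{\nu+1/2}$ at the origin, impose (2.2) on $v_\omega$, and set $v_\omega u_\omega'-v_\omega'u_\omega=1$. The propagator is

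$$G_0=\int\frac{d\omega}{2\pi}\,e^{i\omega(\tau-\tau')}u_\omega(w_<)\,v_\omega(w_>).$$

The function $u_\omega$ is hypergeometric. Near the boundary it behaves as $a_-z^{1/2-\kappa}+a_+z^{1/2+\kappa}$, with

$$a_\mp=\frac{\Gamma(\nu+1)\Gamma(\pm\kappa)}{\gamma_\pm},\qquad \gamma_\pm=\left|\Gamma\!\left(\tfrac{1+\nu\pm\kappa+i\omega}{2}\right)\right|^2 .$$

The Dirichlet solution is $v^\infty_\omega\simeq z^{1/2+\kappa}/(2\kappa a_-)$. Imposing (2.2) on $v^A_\omega=v^\infty_\omega+\rho_Au_\omega$ gives

$$\rho_A(\omega)=\frac{\sin\pi\kappa}{2\pi\,\Gamma(\nu+1)^2}\;\frac{\gamma_+^2\,\gamma_-}{\gamma_++A\gamma_-}.\tag{2.3}$$

This function is positive and decays as $e^{-\pi|\omega|}$, up to a power. Such representations of the mixed propagator are standard; see for example [12].

### 2.2 Calculation of the entropy

Let $X$ and $P$ be the restrictions to the ball of the correlators $\frac12\Omega^{-1}$ and $\frac12\Omega$. An eigenvalue $\lambda$ of $4XP$ contributes to the entropy [7]

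$$\frac{\sqrt\lambda+1}{2}\ln\frac{\sqrt\lambda+1}{2}-\frac{\sqrt\lambda-1}{2}\ln\frac{\sqrt\lambda-1}{2}=\frac12\int_0^1dy\,\ln\frac{\lambda-y^2}{1-y^2}.$$

Both sides vanish at $\lambda=1$ and have the same derivative. With $y=\tanh\pi t$, the entropy is therefore

$$S=\mathcal I[\ln\mathcal D],\qquad \mathcal D=\det\frac{4XP-y^2}{1-y^2},\qquad \mathcal I[f]:=\frac\pi2\int_0^\infty\frac{f(t)\,dt}{\cosh^2\pi t}.\tag{2.4}$$

Up to a state-independent factor, $\mathcal D$ is the determinant of

$$\mathcal Q_y=\begin{pmatrix}X&-y/2\\-y/2&P\end{pmatrix}.\tag{2.5}$$

The uncertainty relation gives $\mathcal Q_1\ge0$, so that $\mathcal Q_y\ge(1-y)\mathcal Q_0$.

We use the notation

$$\theta=it,\qquad \alpha=\tfrac12+\theta,\qquad m=\alpha(1-\alpha)=\tfrac14+t^2 .$$

We will need the moments $\mathcal I[m]=\frac16$, $\mathcal I[m^2]=\frac1{15}$ and $\mathcal I[m^3]=\frac4{105}$.

### 2.3 Regularization

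Choose any increasing sequence of finite-dimensional spaces of test functions in the ball, with dense union. Smearing the field and its momentum with one of these spaces gives a finite system of oscillators. We now show that $\Delta S$ has a finite limit along the sequence, and that the limit is the same for all sequences.

Changing the condition from Dirichlet to $A$ changes the correlators of each sector by

$$\delta X=\int\frac{d\omega}{2\pi}\,\rho_A\,u_\omega\otimes u_\omega\ge0,\qquad \delta P=-\int\frac{d\omega}{2\pi}\,\omega^2\rho_A\,u_\omega\otimes u_\omega\le0 .\tag{2.6}$$

Define the positive operators

$$T_X=X_\infty^{-1/2}\,\delta X\,X_\infty^{-1/2},\qquad T_P=-P_A^{-1/2}\,\delta P\,P_A^{-1/2}.$$

We obtain an upper bound on $\mathcal D_A/\mathcal D_\infty$ by dropping $\delta P$ and using $\mathcal Q_y\ge(1-y)\mathcal Q_0$. Exchanging the two states gives a lower bound. The result is

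$$-\operatorname{tr}\ln\Big(1+\frac{T_P}{1-y}\Big)\le\ln\frac{\mathcal D_A}{\mathcal D_\infty}\le\operatorname{tr}\ln\Big(1+\frac{T_X}{1-y}\Big).\tag{2.7}$$

Now consider all sectors together. The difference of the two propagators solves the homogeneous elliptic field equation in each argument. Hence $\delta X$ and $\delta P$ have smooth kernels in a neighborhood of the closed ball. The forms $X$ and $P$ are equivalent on the ball to the Sobolev norms of orders $-\frac12$ and $\frac12$. The eigenvalues of $T_X$ and $T_P$ therefore decrease faster than any power of their index. An eigenvalue $x$ contributes $(1+x)\ln(1+x)-x\ln x$ to the $y$-integral of the bounds, so both bounds are integrable.

The regularized ratio $\mathcal D_A/\mathcal D_\infty$ is the determinant of a compression of $1+\mathcal Q_y^{-1/2}\delta\mathcal Q\,\mathcal Q_y^{-1/2}$. The second term is of trace class, so the ratio converges to the Fredholm determinant. Compressions only lower the eigenvalues in (2.7), and dominated convergence gives

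$$\Delta S=\sum_\ell n_\ell\;\mathcal I\big[\ln\det(1+\mathcal Q_y^{-1}\delta\mathcal Q)\big].\tag{2.8}$$

The sum converges absolutely for every $R<\infty$. Thus no UV-divergent term depends on $A$.

## 3 Analysis and Results

### 3.1 Methodology

Equation (2.6) can be written as

$$\delta\mathcal Q=\int\frac{d\omega}{2\pi}\,\rho_A\,\chi_\omega\otimes\chi_\omega,\qquad \chi_\omega=(u_\omega,\,i\omega u_\omega),$$

with no complex conjugation. The off-diagonal terms are odd in $\omega$ and drop out. We can then transfer the determinant to $L^2(\mathbb R,d\omega)$:

$$\frac{\mathcal D_A}{\mathcal D_\infty}=\det\Big(1+\frac{\rho_A\mathcal K}{2\pi}\Big),\qquad \mathcal K(\omega,\omega')=\chi_\omega\cdot\mathcal Q_y^{-1}\chi_{\omega'} .\tag{3.1}$$

The integrals converge because $u_\omega$ grows at most as $e^{|\omega|w_R}$, with $w_R<\pi/2$.

The kernel $\mathcal K$ is a scattering amplitude. Cut the $(\tau,w)$ strip along $\tau=0$, $0<w<w_R$. We call a function *twisted* if it and its derivatives above the cut equal $e^{2\pi i\alpha}$ times their values below. Given an incoming solution $f_0$, write

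$$f=f_0-\frac{e^{-\Omega|\tau|}}{2\Omega}\,j_1+\frac{\operatorname{sgn}\tau}{2}\,e^{-\Omega|\tau|}j_2 ,\tag{3.2}$$

where $j_1$ and $j_2$ are the jumps of $\partial_\tau f$ and $f$ across the cut. The twist condition says that each average across the cut is $-y/2$ times the corresponding jump. This is precisely

$$\mathcal Q_y\,(j_1,j_2)=(f_0,\partial_\tau f_0)\big|_{\tau=0}.\tag{3.3}$$

Since $\mathcal Q_y$ is invertible, there is a unique solution with finite energy at the tip of the cut. For $f_0=e^{i\omega'\tau}u_{\omega'}$ and $w>w_R$, it is

$$f-f_0=-\int\frac{d\omega}{2\pi}\,e^{i\omega\tau}v_\omega(w)\,\mathcal K(\omega,\omega').\tag{3.4}$$

In the appendix we find $\mathcal K$ by following the motion of the tip.

### 3.2 Results

**The general solution.** For $d\ge3$, $0<\kappa<1$, $A\ge0$ and every $R$,

$$\boxed{\;\Delta S(A;R)=\sum_{\ell=0}^\infty n_\ell\;\mathcal I\Big[\ln\det\Big(1+\frac{\rho_A\mathcal K}{2\pi}\Big)\Big]\;}\tag{3.5}$$

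The parameter $A$ enters only through the explicit function (2.3). The kernel has the integrable form of [13]:

$$\mathcal K(\omega,\omega')=\big(\nu+\tfrac12\big)\,\mathcal C\;\frac{\psi_2(\omega)\psi_1(\omega')-\psi_1(\omega)\psi_2(\omega')}{\omega-\omega'},\qquad \mathcal C=\frac{(2\nu+1)\cosh\pi t\;|\Gamma(\nu+1+it)|^2}{\Gamma(\nu+\frac32)^2}.\tag{3.6}$$

The functions $\psi_j$ are evaluated at $w=w_R$. They behave as $w^\nu$ for $w\to0$ and satisfy

$$\begin{aligned}\partial_w\psi_1&=-(\omega+q)\psi_1+(\nu+\theta)\beta\,\psi_2,& q&=2\theta\cot2w-\frac{\theta N}{4(Y-\theta^2)},\\ \partial_w\psi_2&=(\omega+q)\psi_2+(\nu-\theta)\beta\,\psi_1,&\beta&=\frac{2}{\sin2w}\sqrt{\frac{Y-\theta^2}{\nu^2-\theta^2}} .\end{aligned}\tag{3.7}$$

The root is continued analytically from $w=0$. The functions $Y(w)$ and $N(w)$ obey

$$\boxed{\;Y'^2=16\,\Pi(Y)+N^2Y,\qquad N'=4\cot2w\;Y',\qquad \Pi(Y)=(Y-\nu^2)(Y-\kappa^2)(Y-\theta^2)\;}\tag{3.8}$$

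together with the differentiated equation $Y''=8\,d\Pi/dY+\frac12N^2+4NY\cot2w$. Set $x=\frac12(1+i\cot2w)$ and $\sigma=-\frac i2\big(Y\cot2w-\frac N4\big)$, so that $d\sigma/dx=-Y$. Then (3.8) is the $\sigma$-form of Painlevé VI [14], with parameters $(\nu,\kappa,\theta,0)$.

The Dirichlet ($+$) and Neumann ($-$) problems select the solutions with $N\to0$ and

$$\begin{gathered}Y_\pm=\nu^2+\sum_{j\ge1}Y^{(j)}w^{2j}-2\nu(2\nu+1)\,\mathcal C\,k_\pm\,w^{2\nu+1}+\dots,\\ k_\pm=\frac{\Gamma(-\nu-\frac12)\,\Gamma(\nu+1\pm\kappa)}{2^{2\nu+2}\sqrt\pi\;\Gamma(\nu+1)\,\Gamma(\pm\kappa-\nu)} .\end{gathered}\tag{3.9}$$

All other coefficients follow from the differential equation, beginning with

$$Y^{(1)}=\frac{4(\nu^2-\theta^2)(\nu^2-\kappa^2)}{1-4\nu^2}.$$

For half-integer $\nu$ the two series overlap, and the solution is the limit from neighboring values of $\nu$. The kernel in (3.5) is built from $Y_+$.

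**Dirichlet and Neumann conditions.** For these two conditions no determinant is needed. The entropy of a single sector obeys

$$\frac{d^2S_\ell^\pm}{dw_R^2}=\mathcal I\left[V-\frac{4(Y_\pm-\theta^2)}{\sin^22w}\right]_{w=w_R}.\tag{3.10}$$

The Dirichlet version holds for every $\kappa>0$. The Neumann-Dirichlet difference at any radius is

$$\Delta S(0;R)=4\sum_\ell n_\ell\;\mathcal I\left[\int_0^{w_R}dw\,(w_R-w)\,\frac{Y_+-Y_-}{\sin^22w}\right].\tag{3.11}$$

**The conformal mass.** For $\kappa=\frac12$ we can take as reference the vacuum of the Einstein universe, with $0<w<\pi$. By the method of images, its propagator is the average of the Dirichlet and Neumann ones. Hence

$$\Delta S=\sum_\ell n_\ell\;\mathcal I\left[\ln\frac{\det\big(1+(\rho_A-\frac12\rho_0)\,\mathcal K_E/2\pi\big)}{\det\big(1-\frac12\rho_0\,\mathcal K_E/2\pi\big)}\right].\tag{3.12}$$

Here $\mathcal K_E$ is the kernel (3.6) with

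$$\psi_1=\sin^\nu\! w\;e^{-\omega w+i(\nu+\theta)w}\,{}_2F_1\big(\nu+\theta,\,\nu+\tfrac12+i\omega;\,2\nu+1;\,1-e^{2iw}\big),\tag{3.13}$$

and $\psi_2(\omega,\theta)=\psi_1(-\omega,-\theta)$. For the theory of [10], every ingredient is thus explicit at all $A$ and $R$.

**Small spheres.** As $w_R\to0$, the kernel tends to $\mathcal C\,w_R^{2\nu+1}$, so the $\ell=0$ sector dominates. The coefficients of the expansion in $w_R$ grow only as powers of $t$. By (2.7), the range $t>c\ln(1/R)$ contributes an arbitrarily high power of $R$ when $c$ is large. We may therefore integrate term by term. Barnes' first lemma gives $\mathcal I[\mathcal C]=\pi(2\nu+1)/(4\nu+4)$, and so

$$\Delta S(A;R)=\frac{\pi(d-1)}{2d}\,R^{d-1}\int\frac{d\omega}{2\pi}\,\rho_A\big|_{\ell=0}+o(R^{d-1}).\tag{3.14}$$

This equals $2\pi\frac{d-1}{4d}$ times the area times the change of $\langle\phi^2\rangle$ at the center. It agrees with the known boundary term in the modular Hamiltonian of a scalar [15].

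For $A=0$ the same lemma evaluates the remaining integral:

$$\Delta S(0;R)\simeq\frac{(d-1)\sin\pi\kappa}{2\,d!}\;\Gamma\big(\tfrac d2+\kappa\big)\,\Gamma\big(\tfrac d2-\kappa\big)\,R^{d-1}.\tag{3.15}$$

For $d=3$ and $\kappa=\frac12$ we have $\rho_0=2\omega/\sinh\pi\omega$ and $\gamma_+/\gamma_-=\frac\omega2\coth\frac{\pi\omega}2$ at $\ell=0$. Equation (3.14) then becomes (1.2). The coefficient $c_A$ is strictly decreasing and convex, with

$$c_A=\frac16-\frac{4A}{3\pi}+O(A^2),\qquad c_A=\frac{2}{9\pi A}-\frac1{3\pi^2A^2}+O(A^{-3}).\tag{3.16}$$

The second expansion identifies the power law observed in [10].

**Higher orders for the conformal field in AdS$_4$.** We expand the logarithms in (3.12) in powers of the kernel. The linear term is the first-order variation of the entropy, which equals the variation of the modular Hamiltonian. In each sector of the Einstein universe, the latter is the conformal image of the half-line result of [16]:

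$$H_{\rm mod}=\pi\int_0^{w_R}dw\;\frac{\cos w-\cos w_R}{\sin w_R}\,\big(\dot\varphi^2+\varphi'^2+V\varphi^2\big).\tag{3.17}$$

Three contributions appear through order $R^4$.

1. For $\ell=0$ we have $u_\omega'^2-\omega^2u_\omega^2=1$. The linear term is therefore $3c_A(1-w_R\cot w_R)$.
2. For $\ell=0$ we have $\mathcal C=2\pi m$. The quadratic term is $-\frac12\mathcal I[m^2]\big[(6c_A-\frac12)^2-\frac14\big]w_R^4$.
3. The $\ell=1$ sector gives $\frac{6\pi}5w_R^4\int\frac{d\omega}{2\pi}\rho_A|_{\ell=1}$.

Using $w_R^2=R^2-\frac23R^4+\dots$, we find $\Delta S=c_AR^2+\tilde c_AR^4+O(R^6)$, with

$$\tilde c_A=-\frac25c_A-\frac65c_A^2+\frac4{15}\int_0^\infty\frac{\omega\,d\omega}{\sinh\pi\omega}\;\frac{(1+\omega^2)^2}{1+\omega^2+2A\,\omega\coth\frac{\pi\omega}2}.\tag{3.18}$$

At $A=0$ this coefficient is $-\frac1{15}-\frac1{30}+\frac1{10}=0$.

The cancellation has a simple origin. For $A=0$ only odd powers of the kernel survive in (3.12), and the linear term can be summed over all sectors. The image propagator is $[8\pi^2(\cosh\tau-\cos\gamma)]^{-1}$, where $\gamma$ is the distance to the mirror point. With $T=\tan w$, its contributions summed over sectors are

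$$\langle\varphi^2\rangle=\frac{T^2}{4\pi},\qquad \langle\dot\varphi^2\rangle=-\frac{T^2(1+T^2)}{8\pi}.$$

By the field equation, the last factor in (3.17) has the expectation value

$$2\langle\dot\varphi^2\rangle+\tfrac12\partial_w^2\langle\varphi^2\rangle=\frac{(1+T^2)(1+2T^2)}{4\pi}.$$

The integral (3.17) is then exactly $R^2/12$, and it enters $\Delta S$ twice. The cubic term begins with $\frac23\mathcal I\big[(m/2)^3\big]w_R^6$. Therefore

$$\Delta S(0;R)=\frac{R^2}{6}+\frac{R^6}{315}+O(R^8).\tag{3.19}$$

This explains why the quadratic fit of [10] works over a wider range in the Neumann case.

**Checks.** We have tested the Painlevé equation in three ways.

1. The Einstein universe gives $Y=\nu^2\cos^2w+\theta^2\sin^2w$ and $N=-2(\nu^2-\theta^2)\sin2w$, as shown in A.3. These solve (3.8) with $\kappa^2=\frac14$, for all $\nu$ and $\theta$.

2. For $\nu\to\frac12$, the poles of $Y^{(1)}$ and $k_\pm$ cancel in (3.9). They leave the term $-2m(\kappa^2-\frac14)w^2\ln w$. By (3.10), the entropy in AdS$_4$ then contains $\frac16(\mu^2+2)R^2\ln R$. With the AdS length $a$ restored, the coefficient of $\ln a$ is $-\frac16(\mu^2+2/a^2)R^2$, in agreement with [3].

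3. For $\nu=\kappa=\frac12$, equations (3.8) and (3.9) give $Y_+=\frac14$ and
$$Y_-=\tfrac14-2mw^2+\big(\tfrac23m+3m^2\big)w^4-\big(\tfrac4{45}m+\tfrac23m^2+\tfrac{10}3m^3\big)w^6+\dots$$
The $\ell=0$ term of (3.11) is then $\frac16w_R^2+\frac1{90}w_R^4+\frac4{945}w_R^6+\dots$. The independent expansion above gives $\frac12(1-w_R\cot w_R)+\frac1{315}w_R^6+\dots$, which agrees.

## 4 Summary and Discussion

We have shown that a change of boundary condition shifts the entropy of a ball in AdS by a finite amount, and we have determined this amount for all radii. The mixing parameter enters through a ratio of Gamma functions. The dependence on the radius is carried by a Painlevé VI function, for any mass in the window. The numerical findings of [10] on the role of $A$ correspond to the case $d=3$, $\kappa=\frac12$. They are accounted for by (2.8), (1.2) and (3.19).

Mixed conditions lead to a determinant rather than a single differential equation because they break the second-order symmetry used in A.4. The determinant formula needs that symmetry only for the reference state.

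The regulator independence in Section 2.3 was established for cutoffs defined by smearing. We have not proved that the finite-difference lattice of [10] has the same continuum limit, although the value of $c_0$ and the behavior of $c_A$ agree with it. We have also not treated $d=2$, $\kappa=0$ or negative $A$. A natural next step is to extract the large-$R$ behavior from the connection problem of (3.8).

## A Analytical calculation of the kernel

### A.1 The singular solutions

Let $\zeta=w-w_R+i\tau$, so that $Lf=0$ reads $4\partial\bar\partial f=Vf$. We consider twisted solutions that obey the boundary conditions and decay for $|\tau|\to\infty$.

Near the tip, such a solution is a series in $\zeta^{\alpha+k}\bar\zeta^{\,l}$ and $\bar\zeta^{\,1-\alpha+k}\zeta^l$, with $k$ an integer and $l\ge0$. The equation fixes the terms with $l>0$ from those with $l=0$. We call the terms with $l=0$ and $k<0$ poles. A solution without poles has finite energy, and vanishes by (3.3). Hence a solution is determined by its poles.

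Let $G_\alpha$ be the twisted Green function. Any set of poles can be realized, by cutting off a local solution and correcting it with $G_\alpha$. The two solutions with a single lowest pole are

$$\begin{aligned}F_1&=\zeta^{\alpha-1}+\frac{p}{2\alpha}\zeta^\alpha-\frac{b_1}{2(1-\alpha)}\bar\zeta^{\,1-\alpha}+\frac{V(w_R)}{4\alpha}\zeta^\alpha\bar\zeta+\dots,\\F_2&=\bar\zeta^{-\alpha}-\frac{b_2}{2\alpha}\zeta^\alpha+\dots\end{aligned}\tag{A.1}$$

Each $\tau$-derivative raises the order of the leading pole by one. Every solution with poles is therefore a unique finite combination of $\tau$-derivatives of $F_1$ and $F_2$.

In this appendix a prime on a function of $w_R$ denotes $\partial_{w_R}$. Apart from differentiating the coefficients in (A.1), the operators $\partial_{w_R}-i\partial_\tau$ and $\partial_{w_R}+i\partial_\tau$ act as $-2\bar\partial$ and $-2\partial$. Matching poles gives

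$$\partial_{w_R}\binom{F_1}{F_2}=\begin{pmatrix}i\partial_\tau&b_1\\b_2&-i\partial_\tau\end{pmatrix}\binom{F_1}{F_2}.\tag{A.2}$$

The coefficient of $\zeta^\alpha$ in the first row gives

$$p'=V-b_1b_2 .\tag{A.3}$$

### A.2 The kernel and the determinant

Let $\check F_j(\tau,w)=F_j(-\tau,w)$, which has the opposite twist. Applying Green's identity to $G_\alpha$ and $\check F_j$ outside a small circle around the tip gives

$$G_\alpha(\mathbf x,\tilde{\mathbf x})=\frac{\zeta^\alpha\,\check F_2(\tilde{\mathbf x})}{4\pi\alpha}+\frac{\bar\zeta^{\,1-\alpha}\,\check F_1(\tilde{\mathbf x})}{4\pi(1-\alpha)}+\dots\tag{A.4}$$

The derivative $\partial_{w_R}G_\alpha$ solves the homogeneous equation, and its poles follow from (A.4). Thus

$$\partial_{w_R}G_\alpha(\mathbf x,\tilde{\mathbf x})=-\frac1{4\pi}\big[F_1(\mathbf x)\check F_2(\tilde{\mathbf x})+F_2(\mathbf x)\check F_1(\tilde{\mathbf x})\big].\tag{A.5}$$

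For $w>w_R$ write

$$F_j=\int\frac{d\omega}{2\pi}\,e^{i\omega\tau}v_\omega(w)\,\Psi_j(\omega).$$

The $\Psi_j$ obey (A.2) with $i\partial_\tau\to-\omega$. Comparing (A.5) with (3.4) gives

$$\partial_{w_R}\mathcal K(\omega,\omega')=\frac{\Psi_1(\omega)\Psi_2(\omega')+\Psi_2(\omega)\Psi_1(\omega')}{4\pi}.$$

By (A.2) the right side is a total derivative. Since $\mathcal K$ vanishes at $w_R=0$,

$$\mathcal K(\omega,\omega')=\frac{\Psi_2(\omega)\Psi_1(\omega')-\Psi_1(\omega)\Psi_2(\omega')}{4\pi(\omega-\omega')}.\tag{A.6}$$

Next, vary the boundary condition infinitesimally, $v_\omega\to v_\omega+\delta\rho\,u_\omega$. Then $F_1$ changes by the pole-free solution with incoming wave $\int\frac{d\omega}{2\pi}\delta\rho\,\Psi_1e^{i\omega\tau}u_\omega$. By (A.4), an incoming wave $e^{i\omega\tau}u_\omega$ produces the term $\Psi_2\zeta^\alpha/4\pi\alpha$ at the tip. Therefore

$$\delta p=\frac1{2\pi}\int\frac{d\omega}{2\pi}\,\delta\rho\,\Psi_1\Psi_2=\partial_{w_R}\int\frac{d\omega}{2\pi}\,\delta\rho\;\mathcal K(\omega,\omega)=\partial_{w_R}\,\delta\ln\mathcal D .\tag{A.7}$$

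The same relation holds for a variation of the potential. In that case $\delta\ln\mathcal D=\int\delta V\,(G_\alpha-G_0)(\mathbf x,\mathbf x)$, and (A.4) and (A.5) show that both sides equal $-\frac1{2\pi}\int\delta V\,F_1\check F_2$. Together with (A.3), this shows that

$$(\ln\mathcal D)''=V-b_1b_2\tag{A.8}$$

holds for the difference between any two of these problems.

Equation (A.8) also holds for $V=0$ with Dirichlet ends. There the conformal twist field gives $\ln\mathcal D=m\ln\sin2w_R+\text{const}$ [17]. Rescaling (A.9) below at $\nu=\frac12$ gives $b_1b_2=4m/\sin^22w_R$, as required. Hence (A.8) holds for each problem separately.

### A.3 The Einstein universe and the normalization

Take $V=(\nu^2-\frac14)/\sin^2w$ on $0<w<\pi$, and set $h=\nu+\frac12$. The map

$$\eta=\frac{\sin(\zeta/2)}{\sin(\zeta/2+w_R)}$$

sends the strip to the unit disk and the tip to its center. The equation becomes $(1-|\eta|^2)^2\partial_\eta\partial_{\bar\eta}f=h(h-1)f$. Separation of variables gives

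$$F_1=(2\sin w_R)^{\alpha-1}\frac{\Gamma(h)\Gamma(h+1-\alpha)}{\Gamma(2h)\Gamma(1-\alpha)}\,\eta^{\alpha-1}(1-|\eta|^2)^h\,{}_2F_1\big(h,h+\alpha-1;2h;1-|\eta|^2\big).$$

The solution $F_2$ follows from $\theta\to-\theta$ and $\eta\to\bar\eta$. Expanding at $\eta=0$, we obtain

$$b_1=\frac{(2\sin w_R)^{2\theta}}{\sin w_R}\,\frac{\Gamma(\frac12+\theta)\,\Gamma(\nu+1-\theta)}{\Gamma(\frac12-\theta)\,\Gamma(\nu+\theta)},\qquad b_2=b_1|_{\theta\to-\theta},\qquad b_1b_2=\frac{\nu^2-\theta^2}{\sin^2w_R}.\tag{A.9}$$

For $w_R\to0$ only the term $(\nu^2-\frac14)/w^2$ of the potential matters. The limit of this solution therefore applies to every $\kappa$ and $A$. In the region $w_R\ll|\zeta|\ll1$ we have

$$\eta\simeq1,\qquad 1-|\eta|^2\simeq\frac{4w_Rw}{w^2+\tau^2},\qquad \int\frac{d\omega}{2\pi}e^{i\omega\tau}v_\omega\simeq\frac{\Gamma(h)}{2\sqrt\pi\,\Gamma(h+\frac12)}\Big(\frac{w}{w^2+\tau^2}\Big)^h .$$

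It follows that

$$\Psi_1\simeq4\pi\,2^{\theta-\frac12}\,\frac{\Gamma(\nu+1-\theta)}{\Gamma(\nu+\frac12)\,\Gamma(\frac12-\theta)}\,w_R^{\nu+\theta},\qquad \Psi_1\Psi_2\simeq2\pi(2\nu+1)\,\mathcal C\,w_R^{2\nu}.\tag{A.10}$$

Now rescale $\Psi_1$ and $\Psi_2$ by opposite powers of $(b_1/b_2)^{1/4}$, and normalize both to $w_R^\nu$. This turns (A.6) into (3.6). It turns (A.2) into the linear system (3.7), with

$$q=\tfrac14\big(\ln b_1/b_2\big)',\qquad \beta^2=\frac{b_1b_2}{\nu^2-\theta^2}.\tag{A.11}$$

In the Einstein universe, $q=\theta\cot w$ and $\beta=1/\sin w$. The solution is

$$\psi_1=\frac{\sin^{-\nu}w}{2B(\nu+\theta,\nu+1-\theta)}\int_{-w}^wdx\;e^{-\omega x}\sin^{\nu-1+\theta}\frac{w-x}2\;\sin^{\nu-\theta}\frac{w+x}2 ,$$

with $\psi_2(\omega,\theta)=\psi_1(-\omega,-\theta)$. To verify this, note that $\partial_w+\omega$ acts on the product of sines as $\partial_w+\partial_x$. Then use

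$$\sin w\,\cos\tfrac{w+x}2=\sin\tfrac{w-x}2+\cos w\,\sin\tfrac{w+x}2 .$$

Taking $(1-e^{i(w-x)})/(1-e^{2iw})$ as the integration variable gives Euler's integral for (3.13).

### A.4 The Painlevé equation

In the coordinates $x_1+ix_2=e^{\tau+iw}$ we have $L=e^{2\tau}(H_1+H_2)$, where

$$H_1=-\partial_1^2+\frac{\kappa^2-\frac14}{x_1^2},\qquad H_2=-\partial_2^2+\frac{\nu^2-\frac14}{x_2^2}.$$

This is a superintegrable system of Smorodinsky-Winternitz type [18]. The operator $M=\frac12(H_2-H_1)$ maps solutions to solutions, and satisfies $M\partial_\tau=(\partial_\tau+2)M$.

On solutions, $M=H_2=-H_1$. It therefore preserves regularity at the origin and each of the pure behaviors $x_1^{1/2\pm\kappa}$. It also preserves decay at large $|\tau|$, because it shifts each mode to a neighboring one and annihilates the lowest mode $x_1^{1/2\pm\kappa}x_2^{1/2+\nu}$. Thus $M$ acts on the twisted solutions of the Dirichlet and Neumann problems. So does its image $\tilde M$ under $\tau\to-\tau$.

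Consider a solution $e^{E\tau}f(w)$ that behaves as $x_1^{E-\nu-1/2}x_2^{\nu+1/2}$ for $x_2\to0$. The operator $M=-H_1$ multiplies the leading coefficient by $(E-1-\nu)^2-\kappa^2$. A subsequent $\tilde M$ multiplies it by $(E-1+\nu)^2-\kappa^2$. The product is even in $\nu$, so it applies to the second solution as well. Hence, on solutions,

$$\tilde MM=\mathcal P(\partial_\tau-1),\qquad \mathcal P(\lambda)=\lambda^4-2(\kappa^2+\nu^2)\lambda^2+(\kappa^2-\nu^2)^2 .\tag{A.12}$$

By A.1, $M\mathbf F=\mathsf M(\partial_\tau+1)\mathbf F$, where $\mathbf F=(F_1,F_2)^T$ and $\mathsf M(\lambda)$ is a polynomial matrix. Counting poles shows that its diagonal entries are quadratic and its off-diagonal entries at most linear.

On functions of $\zeta$, the derivative part of $M$ is $e^{2iw_R}e^{2i\zeta}\partial_\tau(\partial_\tau-1)$. Acting with it on $\zeta^{\alpha-1}$ fixes the two leading coefficients of $\mathsf M_{11}$. Those of $\mathsf M_{22}$ follow in the same way. From here on we write $w$ for $w_R$:

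$$\mathsf M_{11}=e^{2iw}(\lambda^2-2\theta\lambda+r_1),\qquad \mathsf M_{22}=e^{-2iw}(\lambda^2+2\theta\lambda+r_2).$$

The operator $M$ does not depend on the position of the tip. Compatibility with (A.2) therefore requires

$$\mathsf M'=\begin{pmatrix}i(\lambda+1)&b_1\\b_2&-i(\lambda+1)\end{pmatrix}\mathsf M-\mathsf M\begin{pmatrix}i(\lambda-1)&b_1\\b_2&-i(\lambda-1)\end{pmatrix}.\tag{A.13}$$

This is a deformation of a difference equation of the type studied in [19]. Define

$$s=\sin2w,\qquad g_{1,2}=s^{1\mp2\theta}b_{1,2},\qquad Y=\theta^2+\tfrac14g_1g_2,\qquad r_1-r_2=iN .$$

The off-diagonal terms of order $\lambda^2$ and $\lambda$ in (A.13) give

$$\mathsf M_{12}=s^{2\theta}\big(g_1\lambda-\tfrac i2g_1'\big),\qquad \mathsf M_{21}=s^{-2\theta}\big(g_2\lambda+\tfrac i2g_2'\big).$$

The diagonal terms give $e^{2iw}r_1'=-e^{-2iw}r_2'=2iY'/s$. This implies $N'=4\cot2w\;Y'$.

It remains to find $\det\mathsf M$. Equation (A.12) gives $\mathsf M\tilde{\mathsf M}=\mathcal P(\lambda)$, where $\tilde{\mathsf M}$ represents $\tilde M$ with a shifted argument. Its off-diagonal entries are also at most linear, and $\mathsf M_{12}\neq0$ by (A.9). Hence

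$$\frac{\mathcal P}{\det\mathsf M}=-\frac{\tilde{\mathsf M}_{12}}{\mathsf M_{12}}$$

is a ratio of polynomials of degree at most one. It also equals $1+O(\lambda^{-2})$, since both quartics are monic and have no cubic term. It is therefore equal to one. Comparing coefficients in $\det\mathsf M=\mathcal P$ gives

$$\begin{gathered}r_1+r_2=4Y-2\kappa^2-2\nu^2,\qquad g_1g_2'-g_1'g_2=4\theta N,\\ g_1'g_2'=16(Y-\kappa^2)(Y-\nu^2)+N^2 .\end{gathered}\tag{A.14}$$

We insert these relations into the identity

$$(g_1g_2)'^{\,2}=4g_1g_2\,g_1'g_2'+(g_1g_2'-g_1'g_2)^2$$

and obtain (3.8).

The remaining off-diagonal terms of (A.13) are

$$g_{1,2}''\pm4\theta\cot2w\;g_{1,2}'=2g_{1,2}\,(r_1+r_2+N\cot2w).$$

They give the differentiated equation, also when $Y$ is constant. Equations (A.11) and (A.14) give the expressions for $q$ and $\beta$ in (3.7). Equation (A.8) gives (3.10). It also gives (3.11), since $\ln(\mathcal D_0/\mathcal D_\infty)$ and its derivative vanish at $w_R=0$.

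### A.5 The initial condition

By (A.9), $Y\to\nu^2$ as $w\to0$. Near this point the equations linearize to $wY''\simeq2\nu^2N$ and $wN'\simeq2Y'$, with exponents $\pm2\nu$. The solutions with $Y\to\nu^2$ and $Y',N\to0$ thus form a one-parameter family, labeled by the coefficient of $w^{2\nu+1}$ in $Y$.

To find this coefficient, suppose first that $\nu$ is not a half-integer. The sector is the $\ell=0$ sector of AdS with $d$ replaced by $D=2\nu+2$. The propagator in that space is a hypergeometric function of the squared chordal distance $\xi$ [20]. It splits into $\xi^{-\nu-1/2}$ times an analytic function, plus a second analytic function. The value of the second function at $\xi=0$ is

$$\frac{\Gamma(\Delta)\,\Gamma(\frac{1-D}2)}{(4\pi)^{(D+1)/2}\,\Gamma(\Delta-D+1)},\qquad \Delta=\frac D2\pm\kappa .$$

Multiplied by the area $2\pi^{D/2}/\Gamma(D/2)$ of the unit sphere, this is the constant $k_\pm$ of (3.9).

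Rescale the ball to unit size. The first part of the propagator gives the flat-space $\mathcal Q_y$, corrected by even powers of $w_R$. The second part is smooth and begins at order $w_R^{2\nu+1}$. At this order it acts as a perturbation $\delta\rho$ with $\int\frac{d\omega}{2\pi}\delta\rho=k_\pm$, and adds $\mathcal C\,k_\pm w_R^{2\nu+1}$ to $\ln\mathcal D$. Equation (A.8) converts this into the term displayed in (3.9).

Finally, at fixed $w_R$ the twisted problem depends continuously on $\nu$. Half-integer values are therefore obtained as limits.
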